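\documentclass{article}

\usepackage{lmodern}
\usepackage{amsmath,amssymb}
\usepackage{theorem}
\usepackage{enumitem}
\usepackage{mathrsfs}
\usepackage{hyperref}

\newenvironment{items}
{\begin{enumerate}[topsep=3pt, itemsep=3pt, parsep=0pt, label=(\roman*)]}
{\end{enumerate}}

\newcommand{\A}{{\mathscr A}}
\newcommand{\B}{{\mathscr B}}
\newcommand{\C}{{\mathscr C}}
\newcommand{\M}{{\mathscr M}}
\newcommand{\N}{{\mathscr N}}
\renewcommand{\P}{{\mathscr P}}
\newcommand{\rr}{{\mathbb R}}
\newcommand{\del}{\partial}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\ev}{ev}
\DeclareMathOperator{\Sym}{Sym}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theorembodyfont{\upshape}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{ex}[thm]{Example}

\newenvironment{pf}{\begin{trivlist}\item[]{\sc Proof.}}%
{\nolinebreak $\Box$ \end{trivlist}}

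\title{Factorization of Morphisms of Derived Manifolds by Flows}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\sloppy
\maketitle

\begin{abstract}
We give a short proof of the theorem of Behrend, Liao and Xu that derived manifolds, i.e.\ bundles of positively graded curved $L_\infty[1]$-algebras, form a category of fibrant objects. To factor a morphism, we multiply its source by a finite-dimensional acyclic complex, and extend the morphism using the flow of one explicit vector field. This is a differentiable version of Sullivan's cylinder. It requires neither infinite-dimensional path spaces nor homotopy transfer.
\end{abstract}

\tableofcontents

\section*{Introduction}\addcontentsline{toc}{section}{Introduction}

\subsubsection*{Derived manifolds}

This paper concerns the approach to derived differential geometry due to Behrend, Liao and Xu \cite{BLX,BLX2}. A {\em derived manifold} $\M=(M,L,\lambda)$ in their sense is a smooth family of curved $L_\infty[1]$-structures $\lambda$ on the fibers of a graded vector bundle $L=L^1\oplus\ldots\oplus L^n$ over a manifold $M$. The zeros of the curvature $\lambda_0$ are its {\em classical points}, and at each of them $TM\oplus L$ is a complex, the {\em tangent complex}. {\em Weak equivalences} are the morphisms which are bijective on classical points and induce quasi-isomorphisms of all tangent complexes. {\em Fibrations} are the morphisms which are surjective on $TM\oplus L$ at every point, classical or not.

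We give a new proof of their main theorem.

\begin{trivlist}
\item {\bf Theorem A} (Behrend--Liao--Xu) {\it With these weak equivalences and fibrations, derived manifolds form a category of fibrant objects.}
\end{trivlist}

The notion is Brown's \cite{Brown}. Spelled out, the theorem makes the following assertions:
\begin{items}
\item the weak equivalences contain the isomorphisms and have the two out of three property,
\item the fibrations contain the isomorphisms and are closed under composition,
\item a fibration can be pulled back along any morphism, and the result is a fibration,
\item if the fibration is {\em trivial}, i.e.\ also a weak equivalence, then so is its pullback,
\item there is a final object $\ast$, and every morphism $\M\to\ast$ is a fibration,
\item any morphism can be written as $p\circ\iota$, with $\iota$ a weak equivalence and $p$ a fibration.
\end{items}

\subsubsection*{The factorization}

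The difficulty lies in (vi). We prove it in the following form.

\begin{trivlist}
\item {\bf Theorem B} {\it Every morphism of derived manifolds $f:\N\to\M$ factors as
$$\N\stackrel{\iota}{\longrightarrow}(\C\times\N)|_W\stackrel{p}{\longrightarrow}\M\,.$$
Here $\C$ is a finite-dimensional acyclic complex of vector spaces, $W$ is an open neighborhood of the zero section $\iota$, the morphism $\iota$ is a weak equivalence, and $p$ is a fibration.}
\end{trivlist}

The construction takes a few lines. Choose vector fields $X_1,\ldots,X_r$ spanning the graded tangent spaces of $\M$. Let $\C$ have one pair of coordinates $\xi_i,u_i$ for each $X_i$, with differential $\xi_i\mapsto u_i$, and let $D$ be the differential of the product $\C\times\M$. The vector field
$$\theta=\Big[D,\ \sum_i\xi_iX_i\Big]$$
commutes with $D$, so it flows by morphisms of derived manifolds. The morphism $p$ is $\id\times f$, followed by the time one flow and the projection to $\M$. Along the zero section, its derivative with respect to $u_i$ is $X_i$. Hence it is a fibration nearby.

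\subsubsection*{Earlier work}

The proof in \cite{BLX,BLX2} reduces (vi) to the case of a diagonal. It constructs a curved $L_\infty[1]$-structure on the infinite-dimensional space of paths in $T\M[-1]$, restricts to short geodesics, and descends to finite rank by the curved homotopy transfer theorem. The transferred operations are then analyzed, to show that the inclusion of constant paths is a weak equivalence. None of these steps occurs below. Our middle object is an open part of a product, so there are no operations to construct, and $\iota$ is a weak equivalence by inspection.

Theorem~A, with quasi-isomorphisms of function algebras as weak equivalences, had been conjectured by Carchedi and Roytenberg. Carchedi \cite{Car} reviews the structure of \cite{BLX} and proves that the two notions of weak equivalence agree. Pridham \cite[Appendix~A]{Pri} realizes dg manifolds as the finitely cogenerated fibrant objects of a model category, again with quasi-isomorphisms, and obtains path objects from there. We need neither this model structure nor the comparison of the two notions. Jiang \cite{Jiang} proves an analogue of Theorem~A for $L_\infty$ spaces over a dg manifold, using homotopy transfer.

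The ingredients of our construction are known. Adjoining contractible pairs to a free differential graded algebra, and exponentiating the commutator of the differential with a derivation of degree $-1$, is Sullivan's cylinder construction \cite{Sul,Hal}; see \cite[II.5]{Tan} for Lie algebras. If $M$ is a point and the $X_i$ are the coordinate vector fields, our formula is his. Parametrizing a map by the flows of finitely many spanning vector fields is a familiar device, used for instance for Gromov's sprays \cite{Gro}. Contractible factors and exact vector fields are also standard in gauge theory; see \cite{GK}. Our contribution is the observation that, once Sullivan's exponential series is replaced by a flow, these ideas prove the factorization axiom globally and in finite dimensions.

\subsection*{Notations and conventions}

Manifolds are $C^\infty$, Hausdorff and second countable. Dimensions and ranks are finite and bounded (but see Remark~\ref{unbounded}). Algebras are unital and graded commutative, and brackets are graded commutators. The proof of Theorem~A uses only textbook differential geometry: flows, connections, parallel transport, and the fact that a vector bundle over a manifold is spanned by finitely many global sections \cite[Chapter~II]{GHV}. From \cite{BLX} we take only definitions.

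\section{The category of derived manifolds}

In this section we fix notation and verify (i)--(v). The arguments are routine, and are essentially those of \cite[Section~1]{BLX}.

\subsection{Algebra model}

Let $L=L^1\oplus\ldots\oplus L^n$ be a graded vector bundle over $M$. Put $\A=\Sym L^\vee$, with $(L^k)^\vee$ in degree $-k$. Each $\A^j$ is a vector bundle of finite rank, $\A^0$ is the trivial line bundle, and $\A^j=0$ for $j>0$. We describe $L_\infty[1]$-structures and their morphisms in the usual dual (Chevalley--Eilenberg) form.

\begin{defn}
A {\bf derived manifold} $\M=(M,L,Q)$ consists of $M$ and $L$ as above, and a bundle map $Q:\A\to\A$ of degree $1$ which is a fiberwise derivation with $Q^2=0$. A {\bf morphism} $f:(N,E,Q')\to(M,L,Q)$ is a smooth map $f:N\to M$, together with a morphism $f^\ast\Sym L^\vee\to\Sym E^\vee$ of bundles of differential graded algebras over $N$.
\end{defn}

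The components $L^\vee\to\Sym^kL^\vee$ of $Q$, for $k\geq0$, are dual to the operations $\lambda_k$. The components $f^\ast L^\vee\to\Sym^kE^\vee$ of a morphism, for $k\geq1$, are dual to its Taylor coefficients $\phi_k$. We call $\phi_1$ (or its dual) the {\em linear part}, and call the morphism {\em linear} if the other coefficients vanish.

Sections of $\A$ are {\em functions} on $\M$, and we write $f^\ast a$ for the pullback of a function $a$. A {\em vector field} is a homogeneous $\rr$-linear graded derivation of the sheaf of functions. The restriction of $\M$ to an open set $U\subset M$ is denoted $\M|_U$. The point with $L=0$ is a final object $\ast$.

\begin{lem}\label{iso}
A morphism $\Sym L^\vee\to\Sym E^\vee$ of bundles of graded algebras over one manifold is invertible if its linear part is.
\end{lem}
\begin{pf}
It preserves the filtrations by $\Sym^{\geq k}$, which are finite in each degree. On the associated graded bundles it induces the symmetric powers of its linear part.
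\end{pf}

\subsection{Tangent spaces and weak equivalences}

For $P\in M$, let $a(P)\in\rr$ be the value at $P$ of the degree $0$ component of a function $a$. A {\em tangent vector} of degree $k$ at $P$ is a linear functional $v$ on functions, vanishing outside degree $-k$, such that
$$v(ab)=v(a)\,b(P)+a(P)\,v(b)\,.$$
For $k=0$, this is a tangent vector to $M$. For $k>0$, it is a functional on the fiber $\A^{-k}|_P$ which kills $\Sym^{\geq2}L^\vee$, i.e.\ an element of $L^k|_P$. So the tangent space is
$$T\M|_P=TM|_P\oplus L|_P\,.$$
A morphism $f$ has the tangent map $v\mapsto v\circ f^\ast$, which is the direct sum of the derivative of the base map and $\phi_1$. A vector field $X$ has the value $X|_P:a\mapsto(Xa)(P)$.

The point $P$ is {\bf classical} if $Q|_P=0$, i.e.\ if $\lambda_0(P)=0$. The set $\pi_0(\M)$ of classical points is thus the set of morphisms $\ast\to\M$. At such a point, $v\mapsto v\circ Q$ makes $T\M|_P$ a complex, functorially in $(\M,P)$. Up to signs depending only on the degree, it is the {\bf tangent complex}
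$$TM|_P\xrightarrow{\ D_P\lambda_0\ }L^1|_P\xrightarrow{\ \lambda_1\ }L^2|_P\xrightarrow{\ \lambda_1\ }\ldots$$
of \cite{BLX}, where $D_P\lambda_0$ is the derivative of $\lambda_0$ at its zero $P$.

\begin{defn}
A morphism is a {\bf weak equivalence} if it is bijective on $\pi_0$ and its tangent map is a quasi-isomorphism at each classical point. It is a {\bf fibration} if its tangent map is surjective at each point of the base, i.e.\ if the base map is a submersion and $\phi_1$ is fiberwise surjective.
\end{defn}

Bijections and quasi-isomorphisms both have the two out of three property, so (i) follows from the chain rule. Assertions (ii) and (v) are immediate.

\subsection{Fibrations}

\begin{prop}\label{pullback}
Let $p:\M'\to\M$ be a fibration and $\N\to\M$ a morphism. Then $\N'=\N\times_\M\M'$ exists, and the projection $p':\N'\to\N$ is a fibration. If $p$ is trivial, so is $p'$.
\end{prop}
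\begin{pf}
Since $M'\to M$ is a submersion, $N'=N\times_MM'$ is a manifold. Let $\A=\Sym L^\vee$, $\A'=\Sym L'^\vee$ and $\B=\Sym E^\vee$ be the algebra bundles of $\M$, $\M'$ and $\N$, all pulled back to $N'$. The linear part of $p$ embeds $L^\vee$ in $L'^\vee$. Let $K$ be a graded complement. By Lemma~\ref{iso}, the map $\A\otimes\Sym K\to\A'$ is an isomorphism of graded algebras. Hence the bundle of differential graded algebras
$$\B'=\B\otimes_\A\A'$$
has underlying graded algebra $\Sym(E^\vee\oplus K)$, and defines a derived manifold $\N'$. It has the required universal property, because $N'$ is a fibered product and $\B'$ is a fiberwise pushout.

At a point $(S,P')\in N'$ lying over $P\in M$, we have
$$T\N'|_{(S,P')}=T\N|_S\times_{T\M|_P}T\M'|_{P'}\,.$$
In degree $0$ this holds by transversality. In positive degrees it holds because a derivation of a fiber of $\B\otimes_\A\A'$ into $\rr$ is a pair of derivations agreeing on $\A$. So the tangent map of $p'$ is surjective, with the same kernel as that of $p$. At classical points these kernels agree as complexes, and a surjection of complexes is a quasi-isomorphism exactly when its kernel is acyclic. Finally, $\pi_0$ is represented by $\ast$, so it preserves fibered products. Therefore $p'$ is trivial if $p$ is.
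\end{pf}

This proves (iii) and (iv). In particular products exist: one multiplies the bases and tensors the algebra bundles. Functions on a factor will be regarded as functions on the product. Vector fields on a factor will be regarded as vector fields on the product which kill the functions on the other factor.

\section{The factorization}

\subsection{Flows}

Vector fields of degree $0$ can be integrated, as on ordinary manifolds. This is well known, and in our setting it reduces to parallel transport.

\begin{lem}\label{flow}
Let $\theta$ be a vector field of degree $0$ on $\M=(M,L,Q)$ which commutes with $Q$. Let $\varphi_t$ be the flow of the vector field on $M$ obtained by restricting $\theta$ to functions of degree $0$. Let $U\subset M$ be the open set where $\varphi_t$ is defined for all $t\in[0,1]$. Then there are morphisms $\Phi_t:\M|_U\to\M$ over $\varphi_t$, smooth in $t\in[0,1]$, such that for every function $a$,
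\begin{equation}\label{ode}
\Phi_t^\ast a=a+\int_0^t\Phi_s^\ast(\theta a)\,ds\qquad\text{over $U$.}
\end{equation}
\end{lem}
\begin{pf}
Pull back $\A$ along $\varphi:[0,1]\times U\to M$. Define a covariant derivative in the $t$-direction on $\varphi^\ast\A$ by
$$\nabla_t(g\otimes a)=\frac{\del g}{\del t}\otimes a+g\otimes\theta a\,,$$
for $g$ a smooth function on $[0,1]\times U$ and $a$ a section of $\A$. This is well defined, because $\frac{\del}{\del t}(c\circ\varphi)=(\theta c)\circ\varphi$ for $c\in C^\infty(M)$. Each $\A^j$ has finite rank, so parallel transport from time $t$ to time $0$ gives bundle maps $\tau_t:\varphi_t^\ast\A\to\A|_U$, smooth in $t$.

The operator $\nabla_t$ is a derivation and commutes with $Q$. So the parallel sections form a differential graded subalgebra, and $\Phi_t=(\varphi_t,\tau_t)$ is a morphism. Parallel transport turns $\nabla_t$ into $\frac{d}{dt}$. Hence $\nabla_t(1\otimes a)=1\otimes\theta a$ gives $\frac{d}{dt}\Phi_t^\ast a=\Phi_t^\ast(\theta a)$, which is (\ref{ode}).
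\end{pf}

\subsection{The exponential map}\label{sec:exp}

Fix a derived manifold $\M=(M,L,Q)$. Every homogeneous section of $TM\oplus L$ is the family of values of a vector field on $\M$. For a section of $L^k$, take contraction with it. For a section of $TM$, take the covariant derivative along it, with respect to any connections on the $L^k$. So we can choose finitely many vector fields $X_1,\ldots,X_r$, of degrees $d_i\geq0$, such that
\begin{equation}\label{span}
X_1|_P,\ldots,X_r|_P\quad\text{span $T\M|_P$, for every $P\in M$.}
\end{equation}

Let $\C$ be the graded vector space with linear coordinates $u_i$ of degree $-d_i$ and $\xi_i$ of degree $-d_i-1$, for $i=1,\ldots,r$. We make it a derived manifold as follows. The $u_i$ of degree $0$ are the coordinates of the base, the other coordinates freely generate the algebra bundle, and the differential is
$$\delta\xi_i=u_i\,,\qquad\delta u_i=0\,.$$
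For any derived manifold $\N$ with base $N$, let $\iota=(0,\id):\N\to\C\times\N$ be the zero section.

\begin{lem}\label{zero}
For every open neighborhood $W$ of $\{0\}\times N$, the morphism $\iota:\N\to(\C\times\N)|_W$ is a weak equivalence.
\end{lem}
\begin{pf}
The origin is the only classical point of $\C$. The differential of its tangent complex sends $\del/\del u_i$ to $\del/\del\xi_i$, so this complex is acyclic. Both $\pi_0$ and tangent complexes commute with products.
\end{pf}

The next proposition is the main step.

\begin{prop}\label{exp}
There are an open neighborhood $U$ of $\{0\}\times M$ and a morphism of derived manifolds
$$e:(\C\times\M)|_U\longrightarrow\M$$
such that $e\circ\iota=\id_\M$, and the tangent map of $e$ at each point $(0,P)$ sends $\del/\del u_i$ to $X_i|_P$.
\end{prop}
\begin{pf}
Let $D=\delta+Q$ be the differential of $\C\times\M$, and put
$$h=\sum_i\xi_iX_i\,,\qquad\theta=Dh+hD\,.$$
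These are vector fields of degrees $-1$ and $0$, and $D\theta=DhD=\theta D$. Since $h$ kills all $u_i$ and $\xi_i$, so does $\theta$. For a function $a$ on $\M$, the Leibniz rule gives
\begin{equation}\label{theta}
\theta a=\sum_i\big(u_i\,X_ia+\xi_i\,Y_ia\big)\,,\qquad Y_i=X_iQ-(-1)^{d_i}QX_i\,.
\end{equation}
In particular, the vector field induced by $\theta$ on the base vanishes along $\{0\}\times M$. So the open set $U$ given by Lemma~\ref{flow}, applied to $\C\times\M$, contains $\{0\}\times M$. Define $e$ to be $\Phi_1$ followed by the projection to $\M$.

By (\ref{ode}), $\Phi_t^\ast$ fixes $u_i$ and $\xi_i$. Hence (\ref{ode}) and (\ref{theta}) give
\begin{equation}\label{integral}
\Phi_t^\ast a=a+\sum_i\Big(u_i\int_0^t\Phi_s^\ast(X_ia)\,ds+\xi_i\int_0^t\Phi_s^\ast(Y_ia)\,ds\Big)\,.
\end{equation}
Let $I$ be the ideal generated by all $u_i$ and $\xi_i$. By (\ref{integral}), $\Phi_t^\ast a\equiv a$ modulo $I$, for every function $a$ on $\M$. Applying this to the integrands of (\ref{integral}), we get
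$$e^\ast a\equiv a+\sum_i\big(u_i\,X_ia+\xi_i\,Y_ia\big)\pmod{I^2}\,.$$
Both claims follow, since $\iota^\ast$ kills $I$, and tangent vectors at $(0,P)$ kill $I^2$.
\end{pf}

\subsection{Categorical structure}

We can now prove Theorems B and A.

\begin{thm}\label{factor}
Let $f:\N\to\M$ be a morphism of derived manifolds, and let $\C$ be as in Section~\ref{sec:exp}. There are an open neighborhood $W$ of $\{0\}\times N$ and a fibration $p:(\C\times\N)|_W\to\M$ whose composition with the weak equivalence $\iota:\N\to(\C\times\N)|_W$ is $f$.
\end{thm}
\begin{pf}
The morphism $p=e\circ(\id_\C\times f)$ is defined over the preimage of $U$, which is an open neighborhood of $\{0\}\times N$. We have $p\circ\iota=e\circ\iota\circ f=f$. At a point $(0,S)$, the tangent map of $p$ sends $\del/\del u_i$ to $X_i|_{f(S)}$, so it is surjective by (\ref{span}). Let $W$ be the set of all points where the tangent map of $p$ is surjective. It is open, because the tangent maps form a homomorphism of vector bundles. Over $W$, the morphism $p$ is a fibration by definition, and $\iota$ is a weak equivalence by Lemma~\ref{zero}.
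\end{pf}

\begin{thm}\label{main}
Derived manifolds form a category of fibrant objects.
\end{thm}
\begin{pf}
Assertions (i)--(v) were verified in Section~1, and Theorem~\ref{factor} gives (vi).
\end{pf}

\begin{rmk}\label{unbounded}
Theorem~\ref{main} remains true if dimensions and ranks are allowed to be unbounded over the connected components of the base. Apply Theorem~\ref{factor} over each component of $M$, and take the disjoint union. The degrees stay bounded: if $L$ lies in degrees $\leq n$, then each $\C$ can be taken in degrees $\leq n+1$.
\end{rmk}

\section{Further remarks}

The proof of Theorem~A is complete. This section illustrates the construction and compares it with that of \cite{BLX}.

\subsection{Examples}

\begin{ex}
Let $\M=M$ be a manifold. Then $\C$ is $\rr^r$ with the Koszul complex of its coordinates, and $e(u,P)$ is the time one flow of $\sum u_iX_i$ starting at $P$. Let $Y,Z\subset M$ be submanifolds. Factor $Y\to M$ by Theorem~\ref{factor}, and pull back to $Z$. This presents the derived intersection of $Y$ and $Z$ as the manifold $\{(u,P)\in W\mid e(u,P)\in Z\}$, with the trivial bundle $\rr^r$ in degree $1$ and curvature $u$.
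\end{ex}

\begin{ex}
Let $\M$ be the derived zero locus of a smooth function $F:\rr\to\rr$. It has coordinates $x$ and $y$, of degrees $0$ and $-1$, with $Qy=F(x)$. Take $X_1=\del/\del x$ and $X_2=\del/\del y$. Then $\theta x=u_1$ and $\theta y=u_2+\xi_1F'(x)$, so
$$e^\ast x=x+u_1\,,\qquad e^\ast y=y+u_2+\xi_1\int_0^1F'(x+tu_1)\,dt\,.$$
Here the identity $De^\ast y=e^\ast Qy$ is the fundamental theorem of calculus.
\end{ex}

\subsection{The derived path space}

Applied to a diagonal, Theorem~\ref{factor} yields a path space which is in general larger than the one in \cite[Section~2.2]{BLX}. By restricting $e$, we obtain one of the same form as theirs.

\begin{prop}
Every derived manifold $\M=(M,L,Q)$ has a factorization $\M\to\P\to\M\times\M$ of its diagonal into a linear weak equivalence and a linear fibration, with the following properties. The base of $\P$ is an open neighborhood of the diagonal in $M\times M$, with projections $\ev_0,\ev_1$ to $M$. The graded vector bundle of $\P$ is
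\begin{equation}\label{bundle}
\ev_0^\ast(TM\oplus L)[-1]\oplus\ev_0^\ast L\oplus\ev_1^\ast L\,.
\end{equation}
\end{prop}
\begin{pf}
Write $\C=R\oplus R[-1]$, where $R$ is spanned by the $\del/\del u_i$, and put $V=TM\oplus L$. The $X_i$ define a surjection $M\times R\to V$. Choose a splitting, and use it to regard $V$ as a subbundle of $M\times R$. Let $\P\subset\C\times\M$ be cut out by the functions $\sum g_iu_i$ and $\sum g_i\xi_i$, where $(g_i)$ runs over the homogeneous sections of the annihilator of $V$. Since $Dg_i=0$, these functions generate a differential ideal. So $\P$ is a derived manifold, with base $TM$. It contains $\iota(\M)$, and
$$T\P|_{(0,P)}=T\M|_P\oplus V|_P\oplus V|_P[-1]\,.$$
As in Lemma~\ref{zero}, $\iota:\M\to\P$ is a weak equivalence, and it remains one when we shrink $\P$ around the zero section.

Shrink $\P$ so that $e$ is defined on it. Let $\ev_0:\P\to\M$ be the projection, and $\ev_1$ the restriction of $e$. By Proposition~\ref{exp}, both are left inverse to $\iota$, and their tangent maps at $(0,P)$ are
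\begin{equation}\label{triangular}
(m,v,w)\longmapsto m\,,\qquad(m,v,w)\longmapsto m+v+c(w)\,,
\end{equation}
for some linear map $c$. On the bases, $(\ev_0,\ev_1)$ therefore identifies the zero section with the diagonal, and is a local diffeomorphism along it. Such a map is a diffeomorphism between suitable neighborhoods of these two submanifolds, by the inverse function theorem along a submanifold \cite[Section~1.8]{GP}.

Now $\ev_0^\ast$, $\ev_1^\ast$ and the linear functions on $V[-1]$ define a morphism of bundles of graded algebras, from the symmetric algebra on the dual of (\ref{bundle}) to the algebra bundle of $\P$. By (\ref{triangular}), its linear part is invertible along the zero section. After shrinking once more, it is an isomorphism, by Lemma~\ref{iso}. In these new generators, $(\ev_0,\ev_1)$ is the linear projection of (\ref{bundle}) onto its last two summands, and $\iota$ is the linear map $l\mapsto(0,l,l)$.
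\end{pf}

\begin{rmk}
It is also shown in \cite{BLX} that the path space constructed there is independent of the chosen connections, up to isomorphism near the diagonal. That statement is not part of Theorem~A, and we do not prove an analogue for $\P$.
\end{rmk}

\end{document}
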